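\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}

\title{Zero Sets of Random Series with Arbitrary Coefficient Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyons and Zhai proved that if the quadratic means of a Gaussian power series are too large for a given weighted Bergman or Bargmann--Fock space, then its zeros a.s.\ form a set of uniqueness for that space. We show that the Gaussian law can be replaced by any law other than a point mass, with no symmetry, density or moment assumption. Moreover, the conclusion holds for all polynomial perturbations of the series at once. The main step extends the log-integrability theorem of Nazarov, Nishry and Sodin to non-symmetric coefficients. We also show that the second theorem of Lyons and Zhai, which allows an arbitrary analytic perturbation, holds for a given law if and only if that law is not carried by a polar set.
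\end{abstract}

\maketitle

\section{Introduction}

A random power series tends to have as many zeros as its growth permits. Shapiro \cite{Sh} used this principle to distinguish the zero sets of different Bergman spaces. Lyons and Zhai \cite{LZ} gave it a sharp form for Gaussian series in two theorems, which settled two conjectures of Shapiro. Here we determine, for each of these theorems, exactly which coefficient laws can replace the Gaussian law. Earlier work is reviewed in Subsection~\ref{s.hist}.

Let $R\in(0,\infty]$, and let $\mu$ be a finite measure on $(0,R)$ that charges $(r,R)$ for every $r<R$. Let $m$ be Lebesgue measure on $\T:=\mathbb R/\Z$, and put $e(\theta):=e^{2\pi i\theta}$. For $p\in(0,\infty)$, write
\[
M_p(r,f):=\Bigl(\int_\T|f(re(\theta))|^p\,d\theta\Bigr)^{1/p},
\qquad
M_0(r,f):=\exp\int_\T\log|f(re(\theta))|\,d\theta .
\]
The space $A^p(\mu)$ consists of the functions $f$ analytic in $|z|<R$ with $M_p(\cdot,f)\in L^p(\mu)$. It is a \dfn{weighted Bergman space} if $R=1$ and a \dfn{weighted Bargmann--Fock space} if $R=\infty$. We write $Z(f)$ for the multiset of zeros of $f$. A multiset $W$ is a \dfn{set of uniqueness} for $A^p(\mu)$ if $f\in A^p(\mu)$ and $Z(f)\supseteq W$ force $f\equiv0$.

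For $\kappa\in(0,1]$, call a complex random variable $X$ \dfn{$\kappa$-spread} if
\begin{equation}\label{e.spread}
\P\bigl[\,|X-w|\ge\kappa|w|\,\bigr]\ge\kappa\qquad\text{for all }w\in\C .
\end{equation}
This property is preserved when $X$ is multiplied by any complex constant. Every symmetric variable is $1/2$-spread, and every variable that is not a.s.\ constant is $\kappa$-spread for some $\kappa$ (Lemma~\ref{l.examples}). We call $F(z)=\sum_{n\ge0}X_nz^n$ a \dfn{spread series} if the $X_n$ are independent and $\kappa$-spread for one common $\kappa$, and a.s.\ $F$ converges in $|z|<R$ and is not a polynomial.

\begin{thm}\label{t.main}
Let $F(z)=\sum_{n\ge0}X_nz^n$ be a spread series and $p\in(0,\infty)$. Suppose that with positive probability, $r\mapsto\sum_n|X_n|^2r^{2n}\notin L^{p/2}(\mu)$. Then a.s., simultaneously for all $N\ge1$ and all polynomials $b_1,\dots,b_N$,
\[
Z\bigl((F-b_1)\cdots(F-b_N)\bigr)\ \text{ is a set of uniqueness for }A^{p/N}(\mu).
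\]
In particular, a.s.\ $Z(F-w)$ is a set of uniqueness for $A^p(\mu)$ for every $w\in\C$.
\end{thm}

For identically distributed variables, the hypothesis can be checked on the deterministic weights alone.

\begin{cor}\label{c.iid}
Let $\xi_n$ be IID complex random variables whose law is not a point mass. Let $a_n\in\C$, infinitely many of them non-zero, be such that $F(z):=\sum_na_n\xi_nz^n$ a.s.\ converges in $|z|<R$ and $r\mapsto\sum_n|a_n|^2r^{2n}\notin L^{p/2}(\mu)$. Then the conclusion of Theorem~\ref{t.main} holds.
\end{cor}

The main theorem of \cite{LZ} is the case of complex Gaussian $\xi_n$ with $N=1$ and $b_1=0$. (It also allows $F$ to be a polynomial, but then $M_0(r,F)\asymp M_2(r,F)$ as $r\uparrow R$, and \eqref{e.jensen} below applies directly.) The simultaneous statement goes beyond \cite{LZ} even for Gaussian series. Point masses must be excluded: $\exp\bigl(1/(1-z)\bigr)$ has no zeros in the unit disk $\D$ and is not square integrable there.

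The growth condition in Theorem~\ref{t.main} cannot be weakened, as the following dichotomy shows.

\begin{cor}\label{c.dich}
Let $F$ be a spread series. Suppose that $p\le2$ or that the $X_n$ are symmetric. Then either $F\in A^p(\mu)$ a.s., or the conclusion of Theorem~\ref{t.main} holds.
\end{cor}

Some such proviso is needed when $p>2$. Take $d\mu=(1-r)^{p-2}dr$ on $(0,1)$ and $X_n=1+\varepsilon_n$, where, as throughout, the $\varepsilon_n$ are independent fair signs. A.s.\ $\sum\varepsilon_nz^n\in A^p(\mu)$, while $1/(1-z)\notin A^p(\mu)$. Hence $F\notin A^p(\mu)$, yet $(1-z)F$ lies in $A^p(\mu)$ and has the same zeros.

Condition \eqref{e.spread} restricts only the centering of the coefficients. Indeed, let the $X_n$ be \emph{arbitrary} independent variables, and form $c_n$ from medians of the real and imaginary parts of $X_n$. Then every $X_n-c_n$ is $1/2$-spread by Lemma~\ref{l.examples}. Thus our results apply to $F-\sum c_nz^n$ for every convergent series $F$ with independent coefficients, unless this difference is a polynomial.

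The next corollary was proved by Nazarov, Nishry and Sodin \cite[Theorem 1.3]{NNS} for symmetric coefficients and constant $b$, in answer to a question of Kahane.

\begin{cor}\label{c.kahane}
Let $F$ be a spread series with $R=1$ and $\sum_n|X_n|^2=\infty$ a.s. Then a.s., for every polynomial $b$, we have $\sum_{z\in Z(F-b)}(1-|z|)=\infty$. In particular, $F$ takes every complex value infinitely often.
\end{cor}

Behind these results is a comparison of geometric and quadratic means. For $d\ge0$, put
\[
J_d(r):=\inf_{\deg b<d}M_0(r,F-b),\qquad S_d(r):=\Bigl(\sum_{n\ge d}|X_n|^2r^{2n}\Bigr)^{1/2},
\]
where $b$ runs over polynomials, and $b=0$ if $d=0$. Taking $b$ to be a Taylor polynomial of $F$ gives $J_d\le S_d\le S_0=M_2(\cdot,F)$.

\begin{thm}\label{t.means}
For a spread series and $p\in(0,\infty)$, exactly one of the following holds:
\begin{enumerate}
\item[(i)] a.s.\ $S_0\in L^p(\mu)$;
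\item[(ii)] a.s.\ $J_d\notin L^p(\mu)$ for every $d\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t.main} from Theorem~\ref{t.means}]
As in \cite{LZ}, we use the following fact about a function $G\not\equiv0$ analytic in $|z|<R$ and $q\in(0,\infty)$:
\begin{equation}\label{e.jensen}
M_0(\cdot,G)\notin L^q(\mu)\quad\Longrightarrow\quad Z(G)\text{ is a set of uniqueness for }A^q(\mu).
\end{equation}
Indeed, if $f\not\equiv0$ and $Z(f)\supseteq Z(G)$, then $f=hG$ with $h\not\equiv0$ analytic. Fix $r_0\in(0,R)$. Since $M_0(\cdot,h)$ is positive and non-decreasing,
\[
M_q(r,f)\ge M_0(r,f)\ge M_0(r_0,h)\,M_0(r,G)\qquad(r\ge r_0).
\]
As $M_0(\cdot,G)$ is bounded on $(0,r_0)$, it follows that $f\notin A^q(\mu)$.

The hypothesis of Theorem~\ref{t.main} rules out (i), so (ii) holds. If $G=\prod_{j=1}^N(F-b_j)$ and $d$ exceeds every $\deg b_j$, then $M_0(\cdot,G)\ge J_d^N$. Now apply \eqref{e.jensen} with $q=p/N$.
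\end{proof}

Theorem~\ref{t.means} rests in turn on a quantitative estimate for a single circle.

\begin{thm}\label{t.quant}
For each $\kappa\in(0,1]$ and $d\ge0$, there are $C,c>0$ with the following property. Let $X_n$ $(n\in\Z)$ be independent and $\kappa$-spread, with $\sum_n|X_n|^2<\infty$ a.s. Let $\Lambda\subset\Z$ have $d$ elements, and put
\[
f(\theta):=\sum_nX_ne(n\theta),\qquad\rho:=\Bigl(\sum_{n\notin\Lambda}|X_n|^2\Bigr)^{1/2}.
\]
Then for all $\lambda\ge0$,
\begin{equation}\label{e.quant}
\E\Bigl[\sup_b\,m\bigl\{|f-b|<e^{-\lambda}\rho\bigr\}\Bigr]\le C\exp(-c\lambda^{1/6}),
\end{equation}
where $b$ runs over all trigonometric polynomials with frequencies in $\Lambda$. Consequently, there is $C_*=C_*(\kappa,d)<\infty$ such that every spread series with parameter $\kappa$ satisfies
\begin{equation}\label{e.mahler}
0\le\E\Bigl[\log\frac{S_d(r)}{J_d(r)}\Bigr]\le C_*\qquad(0<r<R).
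\end{equation}
\end{thm}

By semicontinuity, the supremum in \eqref{e.quant} and the infimum defining $J_d$ may be restricted to $b$ with rational complex coefficients. Both are therefore measurable.

In their second theorem \cite[Theorem 1.4]{LZ}, Lyons and Zhai treat $Z(F^N+b)$ for Gaussian $F$ and an arbitrary fixed analytic $b$. For such $b$, the coefficient law does matter. Say that a law $\nu$ on $\C$ is \dfn{polar} if $\nu(E)=1$ for some Borel set $E$ of zero logarithmic capacity. Discrete laws are polar. The real Gaussian, complex Gaussian and Steinhaus laws are not.

\begin{thm}\label{t.polar}
Let $\xi_n$ be IID with law $\nu$, and let $p\in(0,\infty)$.
\begin{enumerate}
\item[(a)] Suppose that $\nu$ is not polar. Let $a_n$ and $F$ be as in Corollary~\ref{c.iid}, and let $b_1,\dots,b_N$ be fixed functions analytic in $|z|<R$. Then a.s.\ $Z(F^N+b_1F^{N-1}+\dots+b_N)$ is a set of uniqueness for $A^{p/N}(\mu)$.
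\item[(b)] Suppose that $\nu$ is polar. For every $\mu$ with $R=1$, there are deterministic $a_n\ge0$ and $b\in A^p(\mu)$ such that $r\mapsto\sum_na_n^2r^{2n}\notin L^{p/2}(\mu)$, the series $F(z):=\sum_na_n\xi_nz^n$ a.s.\ converges in $\D$, and a.s.\ $Z(F+b)$ is the zero set of a non-zero function in $A^p(\mu)$.
\end{enumerate}
\end{thm}

Thus the second theorem of \cite{LZ} fails for random signs in every weighted Bergman space. Part (b) also shows that the polynomials in Theorem~\ref{t.main} cannot be replaced by general members of $A^p(\mu)$, and that the recentering by medians described above cannot simply be omitted.

\subsection{History of Random Zero Sets}\label{s.hist}

Horowitz \cite{Ho} showed that the zero sets of the Bergman spaces depend on $p$ and are not closed under unions. Shapiro \cite{Sh} brought Gaussian series to these questions. The theorems of \cite{LZ} completed his program and extended it to Bargmann--Fock spaces. Recent relatives include the work of Kononova \cite{Ko} on random zero sets of Fock-type spaces, and that of Abakumov, Chalendar and Poltoratski \cite{ACP}, who use random series and Jensen's formula for spaces with $p$-summable Taylor coefficients.

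For non-Gaussian coefficients, the difficulty is to bound $M_0(r,F)$ from below. For Steinhaus coefficients, $\E\log|F(z)|$ can be estimated at each point; this goes back to Offord and was rediscovered by Ullrich and by Favorov (see \cite[Section 1.1]{NNS}). For random signs, no such pointwise estimate exists. Nazarov, Nishry and Sodin overcame this by averaging over the circle. They proved \cite[Corollary 1.2]{NNS} that for an absolute constant $C_0$, all $q\ge1$, and all complex $c_n$ with $\sum_{n\in\Z}|c_n|^2=1$,
\begin{equation}\label{e.nns}
\E\int_\T\Bigl|\log\Bigl|\sum_n\varepsilon_nc_ne(n\theta)\Bigr|\Bigr|^q\,d\theta\le(C_0q)^{6q}.
\end{equation}
They also allowed a small random constant to be subtracted \cite[Corollary 2.2]{NNS}. By conditioning, \eqref{e.nns} extends to symmetric coefficients. Inserting it in the argument of \cite{LZ} gives the symmetric case of Theorem~\ref{t.main} with $N=1$ and $b_1=0$, and we claim no novelty for that case.

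The applications of \eqref{e.nns} that we know, from \cite{NNS2} to the recent \cite{Ka}, concern symmetric coefficients. General laws were treated by Offord \cite{Of} in his work on the pits of entire functions, and by Kabluchko and Zaporozhets \cite{KZ}, who found the limiting zero distribution for non-degenerate IID variables and regular $a_n$. The present problem requires the bounded error in \eqref{e.mahler} for arbitrary $a_n$. We have not found this in the literature even for $\xi_n$ uniform on $\{0,1\}$. Finally, the division of laws into polar and non-polar ones also appears in H.~Zhu's work \cite{Zhu} on a different problem, the derivatives of polynomials with independent roots.

\subsection{Lyons and Zhai's Approach}

The proof in \cite{LZ} combines \eqref{e.jensen} with the fact that $F(z)$, divided by its standard deviation, has a fixed law with a finite negative moment. We keep the first ingredient and replace the second by Theorem~\ref{t.quant}.

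To prove that theorem, it is natural to subtract an independent copy of $f$ and apply \eqref{e.nns}. This alone fails, because the two copies may agree with a probability that does not decrease as $\lambda\to\infty$. However, the copies are likely to be close only when $f$ is near a trigonometric polynomial with few terms, and such a polynomial satisfies a deterministic inequality of Tur\'an type. We play these two cases against each other, with the number of terms depending on $\lambda$.

The function $b$ is then removed by difference operators, a device related to the use of shifts in \cite{NNS}. Heavy tails are handled by writing each law as a mixture of two-point laws, a variant of the Bernoulli decompositions of \cite{AGKW}; see Appendix~\ref{a.spread}.

\section{Proofs}

We prove Theorem~\ref{t.quant} first, then Theorem~\ref{t.means} and the corollaries, and finally Theorem~\ref{t.polar}.

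\begin{proof}[Proof of Theorem~\ref{t.quant}]
Write $Q:=\P\times m$, and let $\|\cdot\|_2$ be the norm of $L^2(\T)$. For an integer $k\ge1$, put $\eta:=\exp\bigl(-e(2C_0k)^6\bigr)$, where here $e=\exp(1)$. Markov's inequality and \eqref{e.nns} with $q=2k$ show that for all $(c_n)\in\ell^2$,
\begin{equation}\label{e.signs}
Q\Bigl\{\Bigl|\sum_n\varepsilon_nc_ne(n\theta)\Bigr|<\eta\,\Bigl(\sum_n|c_n|^2\Bigr)^{1/2}\Bigr\}\le e^{-2k}.
\end{equation}
Since $k$ given signs are all $+1$ with probability $2^{-k}$, every trigonometric polynomial $g$ with at most $k$ terms satisfies
\begin{equation}\label{e.turan}
m\bigl\{|g|<\eta\|g\|_2\bigr\}\le2^ke^{-2k}\le e^{-k}.
\end{equation}
(This is a weak form of the Tur\'an--Nazarov lemma.)

\medskip
\emph{Step 1: the case $d=0$.} We must show that
\begin{equation}\label{e.d0}
Q\bigl\{|f|<e^{-\lambda}\|f\|_2\bigr\}\le C\exp(-c\lambda^{1/6}).
\end{equation}
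The partial sums of $f$ converge in $L^2(\T)$ a.s., so a subsequence converges $Q$-a.e. By Fatou's lemma, we may therefore assume that the sum is finite. The left-hand side of \eqref{e.d0} is linear in the law of $(X_n)$. Thus, by Lemma~\ref{l.two}, we may also assume that $X_n$ takes two deterministic values $x_n,y_n$, each with probability at least $\kappa/2$, where
\[
|x_n-y_n|\ge\kappa a_n/2,\qquad a_n:=\max\{|x_n|,|y_n|\}.
\]

Fix $k\ge1$. Let $H$ consist of $k$ indices with the largest values of $a_n$, and put $\tau^2:=\sum_{n\notin H}a_n^2$. Write $f=g+h$, where $g$ contains the terms with $n\in H$. Then $\|h\|_2\le\tau$. Let $B$ be the event that $\|f\|_2\ge4e^k\tau/\eta$.

On $B$, we have $\|g\|_2\ge\|f\|_2/2$. Hence wherever $|f|<\eta\|f\|_2/4$, either $|g|<\eta\|g\|_2$ or $|h|>e^k\|h\|_2$. By \eqref{e.turan} and Chebyshev's inequality,
\begin{equation}\label{e.sparse}
m\bigl\{|f|<\eta\|f\|_2/4\bigr\}\le2e^{-k}\qquad\text{on }B.
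\end{equation}

If $\tau=0$, then $B$ is the whole space. Suppose that $\tau>0$, and put $u_n:=ka_n^2/\tau^2$. We have
\[
\sum_n\min\{1,u_n\}\ge k .
\]
Indeed, if $u_n\ge1$ for some $n\notin H$, then $u_n\ge1$ for all $n\in H$. Otherwise, the terms with $n\notin H$ already sum to $k$.

Let $f'$ be an independent copy of $f$. The coefficients of $f-f'$ have the same joint law as $\varepsilon_n\delta_n(x_n-y_n)$, where the $\delta_n\in\{0,1\}$ are independent of each other and of the signs, and $\P[\delta_n=1]\ge\kappa/2$. Since $1-e^{-u}\ge\frac12\min\{1,u\}$,
\[
\P\Bigl[\sum_n\delta_nu_n\le1\Bigr]\le e\prod_n\E\bigl[e^{-\delta_nu_n}\bigr]
\le\exp\Bigl(1-\frac\kappa4\sum_n\min\{1,u_n\}\Bigr)\le e^{1-\kappa k/4}.
\]
Off this event, $\|f-f'\|_2\ge\kappa\tau/(2\sqrt k)$. Put $s:=\kappa\eta\tau/(4\sqrt k)$. We use the Cauchy--Schwarz inequality and then \eqref{e.signs}, conditionally on $(\delta_n)$, to get
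\begin{equation}\label{e.dense}
Q\{|f|<s\}^2\le\int_\T\P\bigl[|f(\theta)|<s\bigr]^2d\theta
\le Q\{|f-f'|<2s\}\le e^{1-\kappa k/4}+e^{-2k}\le4e^{-\kappa k/4}.
\end{equation}

Now let $\beta_k:=\kappa\eta^2e^{-k}/(16\sqrt k)$. Then $\beta_k\le\eta/4$, and $\beta_k\|f\|_2<s$ off $B$. Combining \eqref{e.sparse} and \eqref{e.dense} gives
\[
Q\bigl\{|f|<\beta_k\|f\|_2\bigr\}\le2e^{-k}+2e^{-\kappa k/8}\le4e^{-\kappa k/8}.
\]
We have $\beta_k\ge\exp(-C_1k^6)$ for some $C_1=C_1(\kappa)$. For $\lambda\ge C_1$, the choice $k=\lfloor(\lambda/C_1)^{1/6}\rfloor$ proves \eqref{e.d0}. Smaller $\lambda$ are covered by enlarging $C$.

\medskip
\emph{Step 2: the case $d\ge1$.} Let $T_s\phi(\theta):=\phi(\theta+s)$. For $t=(t_\ell)\in\T^\Lambda$, define
\[
\Delta_t:=\prod_{\ell\in\Lambda}\bigl(T_{t_\ell}-e(\ell t_\ell)\bigr).
\]
This operator multiplies the $n$th Fourier coefficient by $w_t(n):=\prod_{\ell\in\Lambda}\bigl(e(nt_\ell)-e(\ell t_\ell)\bigr)$, so it annihilates every admissible $b$. Also, $\Delta_t\phi(\theta)$ is a linear combination, with unimodular coefficients, of the values of $\phi$ at the $2^d$ points $\theta+\sum_{\ell\in I}t_\ell$, where $I\subseteq\Lambda$.

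For measurable $E\subseteq\T$, the pairs $(t,\theta)$ for which all these points lie in $E$ form a set of measure at least $m(E)^{2^d}$. This standard fact follows by induction on $d$ from the identity $\int_\T m\bigl(E\cap(E-s)\bigr)ds=m(E)^2$ and the Cauchy--Schwarz inequality. Apply it to $E=\{|f-b|<e^{-\lambda}\rho\}$. If $V$ denotes the supremum in \eqref{e.quant}, we obtain
\begin{equation}\label{e.cube}
V^{2^d}\le\int_{\T^\Lambda}m\bigl\{|\Delta_tf|<2^de^{-\lambda}\rho\bigr\}\,dt .
\end{equation}

Put $\gamma:=e^{-\lambda/(2d)}$. If $n\notin\Lambda$, then each factor of $w_t(n)$ has modulus less than $\gamma$ on a set of $t$ of measure at most $\gamma/2$. Therefore
\[
\int_{\T^\Lambda}\sum_{n\notin\Lambda}|X_n|^2\,\one\bigl\{|w_t(n)|<\gamma^d\bigr\}\,dt\le d\gamma\rho^2/2 .
\]
By Markov's inequality, $\|\Delta_tf\|_2\ge\gamma^d\rho/\sqrt2$ for all $t$ outside a set of measure at most $d\gamma$. Hence \eqref{e.cube} yields
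\[
\E\bigl[V^{2^d}\bigr]\le d\gamma+\int_{\T^\Lambda}Q\bigl\{|\Delta_tf|<2^{d+1}e^{-\lambda/2}\|\Delta_tf\|_2\bigr\}\,dt .
\]
For each $t$, the coefficients $w_t(n)X_n$ are independent and $\kappa$-spread, so \eqref{e.d0} bounds the integrand. Since $\E[V]^{2^d}\le\E\bigl[V^{2^d}\bigr]$, we obtain \eqref{e.quant} with new constants.

\medskip
Finally, take $f(\theta)=F(re(\theta))$ and $\Lambda=\{0,\dots,d-1\}$, so that $\rho=S_d(r)>0$. For every $b$,
\[
\int_\T\log\frac{\rho}{|f-b|}\,dm\le\int_0^\infty m\bigl\{|f-b|<e^{-\lambda}\rho\bigr\}\,d\lambda .
\]
Taking the supremum over $b$ and then the expectation gives \eqref{e.mahler}.
\end{proof}

To pass from one circle to an integral over $r$, we need three elementary facts. First, suppose that infinitely many $c_n$ are non-zero and $\sum_n|c_n|^2r^{2n}<\infty$ for $r<R$. Then for every $d$,
\begin{equation}\label{e.tail}
\sum_{n\ge0}|c_n|^2r^{2n}\in L^{p/2}(\mu)\quad\Longleftrightarrow\quad\sum_{n\ge d}|c_n|^2r^{2n}\in L^{p/2}(\mu).
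\end{equation}
Indeed, fix $r_0\in(0,R)$. Both sums are bounded for $r\le r_0$. For $r\ge r_0$, the first $d$ terms are bounded by a constant times any later non-zero term.

\begin{lem}\label{l.div}
Let $Y(r)\ge0$ be a jointly measurable random function, and let $\sigma\ge0$ be a deterministic measurable function with $\sigma\notin L^p(\mu)$. Suppose that $\gamma>0$ and $\P[Y(r)\ge\gamma\sigma(r)]\ge\beta$ for every $r$. Then $\P[Y\notin L^p(\mu)]\ge\beta$.
\end{lem}

\begin{proof}
Otherwise, for some finite $L$, the event $A:=\{\int Y^pd\mu\le L\}$ has probability greater than $1-\beta$. Tonelli's theorem then gives
\[
L\ge\E\Bigl[\one_A\int Y^pd\mu\Bigr]\ge\bigl(\P[A]+\beta-1\bigr)\gamma^p\int\sigma^pd\mu=\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{l.thin}
Let $\delta_n\in\{0,1\}$ be independent with $\P[\delta_n=1]\ge\beta>0$. Put $\sigma(r)^2:=\sum_n|a_n|^2r^{2n}$ and $\tilde\sigma(r)^2:=\sum_n\delta_n|a_n|^2r^{2n}$, and suppose that a.s.\ $\tilde\sigma$ is finite on $(0,R)$. Then $\sigma$ is finite on $(0,R)$, and
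\begin{equation}\label{e.thin}
\P\bigl[\tilde\sigma(r)^2\ge\beta\sigma(r)^2/2\bigr]\ge\beta/2 .
\end{equation}
If in addition infinitely many $a_n$ are non-zero and $\sigma\notin L^p(\mu)$, then a.s.\ $\tilde\sigma\notin L^p(\mu)$.
\end{lem}

\begin{proof}
A variable with values in $[0,1]$ and mean at least $\beta$ is at least $\beta/2$ with probability at least $\beta/2$. Applied to the ratios of partial sums, this shows that $\sigma(r)<\infty$. Applied to $\tilde\sigma(r)^2/\sigma(r)^2$, it gives \eqref{e.thin}. Under the additional hypotheses, Lemma~\ref{l.div} shows that $\tilde\sigma\notin L^p(\mu)$ with positive probability. By \eqref{e.tail}, this is a tail event up to a null set, so Kolmogorov's zero--one law applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.means}]
Since $J_d\le S_0$, the alternatives exclude each other. Suppose that (i) fails, so that $\pi_0:=\P[S_0\notin L^p(\mu)]>0$. Fix $d$. By \eqref{e.tail}, also $\P[S_d\notin L^p(\mu)]=\pi_0$.

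By Lemma~\ref{l.two}, we may generate the coefficients in two stages. First choose independent random pairs $(x_n,y_n)$. Then choose each $X_n$ from its pair, independently. Put
\[
a_n:=\max\{|x_n|,|y_n|\},\qquad\sigma_d(r)^2:=\sum_{n\ge d}a_n^2r^{2n}.
\]
Because $\sigma_d\ge S_d$, we have $\sigma_d\notin L^p(\mu)$ with probability at least $\pi_0$.

Let $\P'$ denote conditional probability given the pairs. For almost every choice of the pairs, $F$ is a spread series under $\P'$ with parameter $\kappa/8$, and $\P'[|X_n|=a_n]\ge\kappa/2$. Thus \eqref{e.thin}, with $\delta_n:=\one\{|X_n|=a_n\}$, gives
\[
\P'\bigl[S_d(r)\ge\sqrt\kappa\,\sigma_d(r)/2\bigr]\ge\kappa/4 .
\]
With $L:=8C_*(\kappa/8,d)/\kappa$, Markov's inequality and \eqref{e.mahler} give
\[
\P'\bigl[J_d(r)<e^{-L}S_d(r)\bigr]\le\kappa/8 .
\]
So for every $r$, we have $J_d(r)\ge e^{-L}\sqrt\kappa\,\sigma_d(r)/2$ with $\P'$-probability at least $\kappa/8$. Apply Lemma~\ref{l.div} under $\P'$ whenever $\sigma_d\notin L^p(\mu)$, and average over the pairs. This gives
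\[
\P[J_d\notin L^p(\mu)]\ge\kappa\pi_0/8 .
\]

This bound does not depend on $d$. The events $\{J_d\notin L^p(\mu)\}$ decrease in $d$, and the $d$th one is determined by $(X_n)_{n\ge d}$. Their intersection is therefore a tail event of positive probability, and (ii) follows from the zero--one law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.iid}]
By Lemma~\ref{l.examples} and the Borel--Cantelli lemma, $F$ is a spread series. Choose $c>0$ with $\P[|\xi_0|\ge c]>0$, and apply Lemma~\ref{l.thin} with $\delta_n:=\one\{|\xi_n|\ge c\}$. Since $S_0\ge c\tilde\sigma$, the hypothesis of Theorem~\ref{t.main} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.dich}]
If Theorem~\ref{t.main} does not apply, then $S_0\in L^p(\mu)$ a.s. For $p\le2$, we have $M_p(\cdot,F)\le S_0$, so $F\in A^p(\mu)$ a.s. In the symmetric case, $F$ has the law of $\sum_n\varepsilon_nX_nz^n$ with independent signs. Conditionally on $(X_n)$, Khinchin's inequality bounds the expected value of $\int M_p^p\,d\mu$ for this series by a constant times $\int S_0^p\,d\mu$, which is finite.
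\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.kahane}]
Choose $r_j\uparrow1$ with $\P[S_0(r_j)<2^j]\le2^{-j}$, and let $\mu$ give mass $2^{-j}$ to $r_j$. Then a.s.\ $S_0\notin L^1(\mu)$. Every Blaschke product belongs to $A^1(\mu)$. So by Theorem~\ref{t.main}, a.s.\ no $Z(F-b)$ satisfies the Blaschke condition.
\end{proof}

For Theorem~\ref{t.polar}, we use the following standard facts from \cite[Chapters 3 and 5]{Ra}. A subharmonic function that is not identically $-\infty$ equals $-\infty$ only on a set of zero capacity. Countable unions of Borel sets of zero capacity have zero capacity. If $K\ne\varnothing$ is compact and has zero capacity, then for each $\epsilon>0$ there are $L\ge1$ and points $w_1,\dots,w_L\in K$ with
\begin{equation}\label{e.fekete}
\max_{x\in K}\prod_{j=1}^L|x-w_j|<\epsilon^L .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.polar}\,(a)]
Put $U(x):=\int\log^+(1/|x-y|)\,d\nu(y)$. On each disk, $-U$ differs by a bounded function from a subharmonic function, so the Borel set $\{U=\infty\}$ has zero capacity. Hence $U$ is bounded on some compact set $K$ with $\nu(K)>0$. Let $\nu_0$ be $\nu$ conditioned on $K$. If $x$ is a point of $K$ nearest to $w\in\C$, then $|x-y|\le2|w-y|$ for all $y\in K$. Therefore
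\begin{equation}\label{e.pot}
L_0:=\sup_{w\in\C}\int\log^+\frac1{|w-y|}\,d\nu_0(y)<\infty .
\end{equation}
In particular, $\nu_0$ has positive variance.

We claim that there is $C_2=C_2(\nu_0)$ with the following property. If $\xi_n'$ are IID with law $\nu_0$ and $Y:=\sum_nc_n\xi_n'$, where $0<\sum_n|c_n|<\infty$, then
\begin{equation}\label{e.point}
\E\Bigl[\log^+\frac{(\sum_n|c_n|^2)^{1/2}}{|Y-w|}\Bigr]\le C_2\qquad\text{for all }w\in\C.
\end{equation}
We may assume that $\sum_n|c_n|^2=1$. The left-hand side is then $\int_0^1\P[|Y-w|<t]\,dt/t$. Let $c_*:=\max_n|c_n|$.

The integral over $(0,c_*)$ equals $\E[\log^+(c_*/|Y-w|)]$. This is at most $L_0$, as we see by conditioning on all variables but one with $|c_n|=c_*$ and using \eqref{e.pot}.

For the remaining range, note that the real or the imaginary part of $Y$ has variance at least half that of $\nu_0$. Its centered summands are bounded by $c_*\operatorname{diam}K$. The Berry--Esseen theorem thus gives $\P[|Y-w|<t]\le C_3(t+c_*)$, where $C_3$ depends only on $\nu_0$. So the integral over $(c_*,1)$ is at most $2C_3$, which proves the claim.

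Now put $\delta_n:=\one\{\xi_n\in K\}$. The proof of Corollary~\ref{c.iid} shows that $\sum_n|a_n|^2r^{2n}<\infty$ for $r<R$. Hence $\sum_n|a_n|r^n<\infty$ for $r<R$, and by Lemma~\ref{l.thin}, a.s.\ $\tilde\sigma\notin L^p(\mu)$. Condition on all $\delta_n$ and on those $\xi_n$ with $\delta_n=0$, and denote this conditioning by a prime. The remaining $\xi_n$ are then IID with law $\nu_0$.

Let $G:=F^N+b_1F^{N-1}+\dots+b_N$. For each $z$, we have $G(z)=\prod_{j=1}^N(F(z)-w_j)$, where the numbers $w_j$ depend on $z$ but are deterministic. Applying \eqref{e.point} to each factor and averaging over $|z|=r$, we obtain
\[
\E'\Bigl[\log^+\frac{\tilde\sigma(r)}{M_0(r,G)^{1/N}}\Bigr]\le C_2 .
\]
By Markov's inequality and Lemma~\ref{l.div}, $\P'[M_0(\cdot,G)\notin L^{p/N}(\mu)]\ge1-C_2/\lambda$ for every $\lambda>0$. Let $\lambda\to\infty$ and apply \eqref{e.jensen}.
\end{proof}

The counterexample in part (b) is assembled from the following blocks.

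\begin{lem}\label{l.block}
Let $K\ne\varnothing$ be a compact set of zero capacity, and let $\eta,p>0$. There are a Laurent polynomial $g$ with $M_p(1,g)<\eta$ and a finite family $\mathcal H$ of zero-free entire functions, each equal to $1$ at $0$, with the following property. For every $x\in K$, some $h\in\mathcal H$ satisfies $|h\cdot(x+g)|<\eta$ on $|z|=1$.
\end{lem}

\begin{proof}
Put $T:=1+2\max_K|x|$. Choose $\gamma\in(0,1/2)$ with $(2\gamma)^{1/p}T<\eta$, and then $\epsilon>0$ with $\epsilon^\gamma T<\eta$. Take $w_1,\dots,w_L$ as in \eqref{e.fekete}. For some $\delta\in(0,1)$, we still have $\prod_j(|x-w_j|+\delta)<\epsilon^L$ on $K$.

Take disjoint closed arcs $I_1,\dots,I_L$ of the unit circle, each of normalized measure $\gamma/L$. Let $\phi$ be a continuous function on the circle that equals $-w_j$ on $I_j$, is bounded by $\max_K|x|$, and vanishes off a set of measure $2\gamma$. Then $M_p(1,\phi)<\eta$. Choose a Laurent polynomial $g$ so close to $\phi$ on the circle that $|g-\phi|<\delta$ and $M_p(1,g)<\eta$. For $x\in K$,
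\[
\log M_0(1,x+g)\le\frac\gamma L\sum_{j=1}^L\log\bigl(|x-w_j|+\delta\bigr)+\log T<\log\eta .
\]

Consequently, there is a real trigonometric polynomial $v>\log|x+g|$ whose mean $\bar v$ is less than $\log\eta$. Let $P$ be the polynomial with $P(0)=0$ and $\operatorname{Re}P=v-\bar v$ on the circle. Then $h:=e^{-P}$ satisfies $|h\cdot(x+g)|<e^{\bar v}<\eta$ there. The same $h$ serves all points near $x$, so finitely many such functions serve all of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.polar}\,(b)]
Write $\|f\|:=\bigl(\int M_p(r,f)^pd\mu\bigr)^{1/p}$. Recall that $\|\cdot\|^{\min\{1,p\}}$ is subadditive, that $A^p(\mu)$ is complete, and that on each compact subset of $\D$, $|f|$ is bounded by a constant times $\|f\|$.

We have $\|z^n\|^{1/n}\to1$. Since $\|z^n\|$ is log-convex in $n$, also $\|z^{n+1}\|/\|z^n\|\to1$. Furthermore, if $z^D\phi$ is entire and $n\ge D$, then the monotonicity of $M_p(\cdot,z^D\phi)$ gives
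\begin{equation}\label{e.shift}
\|z^n\phi\|\le\|z^{n-D}\|\,M_p(1,\phi).
\end{equation}

For $k\ge1$, choose a compact set $K_k$ of zero capacity with $\nu(K_k)\ge1-2^{-k}$, and put $T_k:=1+\max_{K_k}|x|$. We define $g_k$, $\mathcal H_k$, $\ell_k$, $n_k$ and $A_k$ recursively, starting from $n_0:=0$. Given these objects for all $j<k$, put
\[
L_k:=\prod_{j<k}\max_{h\in\mathcal H_j}\sup_\D|h|,\qquad
B_k:=1+\sum_{j<k}A_j\Bigl(T_j+\sup_\D\bigl|z^{n_j}g_j(z^{\ell_j})\bigr|\Bigr).
\]
Both are finite and at least $1$. Make the following choices in order.
\begin{enumerate}
\item Obtain $g_k$ and $\mathcal H_k$ from Lemma~\ref{l.block}, applied to $K_k$ and $\eta_k:=2^{-k}/(2kL_k)$.
\item By bounded convergence, choose $\ell_k\ge1$ so that $\|h(z^{\ell_k})-1\|\le2^{-k}/(B_kL_k)$ for all $h\in\mathcal H_k$. Fix $D_k\ge0$ such that $z^{D_k}g_k(z^{\ell_k})$ is a polynomial.
\item Choose $n_k>\max\{D_k,n_{k-1}\}$ so large that $\|z^{n_k-D_k}\|\le2\|z^{n_k}\|$ and that $A_k:=k/\|z^{n_k}\|$ satisfies $A_kT_k(1-1/k)^{n_k}\le2^{-k}$.
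\end{enumerate}

Let $a_{n_k}:=A_k$, and let all other $a_n$ be $0$. Since $\|A_kz^{n_k}\|=k$, we have $\sum_na_n^2r^{2n}\notin L^{p/2}(\mu)$. Define
\[
b(z):=1+\sum_{k\ge1}A_kz^{n_k}g_k(z^{\ell_k}).
\]
By \eqref{e.shift}, the $k$th term has norm at most $2k\eta_k\le2^{-k}$. Hence $b\in A^p(\mu)$.

By the Borel--Cantelli lemma, a.s.\ there is $k_0$ such that $\xi_{n_k}\in K_k$ for all $k\ge k_0$. Fix such an outcome. There is $W\ge1$ with $|\xi_{n_k}|\le WT_k$ for all $k$, so $F$ converges in $\D$ by choice (3). For $k\ge k_0$, let $h_k\in\mathcal H_k$ be a function that serves $x=\xi_{n_k}$. For $k<k_0$, let $h_k:=1$. Put
\[
u_k:=A_kz^{n_k}\bigl(\xi_{n_k}+g_k(z^{\ell_k})\bigr),\qquad
G_k:=1+\sum_{j\le k}u_j,\qquad H_k:=\prod_{j\le k}h_j(z^{\ell_j}).
\]
On $\D$, we have $|G_{k-1}|\le WB_k$ and $|H_{k-1}|\le L_k$. Consider the identity
\[
G_kH_k-G_{k-1}H_{k-1}=G_{k-1}H_{k-1}\bigl(h_k(z^{\ell_k})-1\bigr)+H_{k-1}\,u_k\,h_k(z^{\ell_k}).
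\]
For $k\ge k_0$, the first term on the right has norm at most $W2^{-k}$ by choice (2). The second has norm at most $L_k\cdot2k\eta_k=2^{-k}$ by \eqref{e.shift} and choices (1) and (3). Thus $G_kH_k$ converges in $A^p(\mu)$.

Locally uniformly in $\D$, we have $G_k\to F+b$, and $\sum_k|h_k(z^{\ell_k})-1|$ converges by choice (2). So $H_k$ converges to a zero-free function $H$. The function $(F+b)H$ lies in $A^p(\mu)$, equals $1$ at $0$, and has zero set $Z(F+b)$.
\end{proof}

\appendix
\section{Spread Random Variables}\label{a.spread}

This appendix contains the two facts about condition \eqref{e.spread} that were used above.

\begin{lem}\label{l.examples}
If $0$ is a median of both $\operatorname{Re}X$ and $\operatorname{Im}X$, and in particular if $X$ is symmetric, then $X$ is $1/2$-spread. If $X$ is not a.s.\ constant, then $X$ is $\kappa$-spread for some $\kappa>0$.
\end{lem}

\begin{proof}
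For the first statement, suppose that $|\operatorname{Re}w|\ge|w|/\sqrt2$; otherwise use imaginary parts. With probability at least $1/2$, we have $\operatorname{Re}X\cdot\operatorname{Re}w\le0$, and then $|X-w|\ge|w|/\sqrt2$.

For the second, let $x\ne y$ be points of the support of $X$, and put $\delta:=|x-y|/4$. The disks of radius $\delta$ about $x$ and $y$ both have probability at least some $\beta>0$. Given $w$, we may assume that $|x-w|\ge2\delta$. With $a:=\max\{|x|,|y|\}$, we then have $|w|\le\bigl(1+a/(2\delta)\bigr)|x-w|$. Also, $|X-w|\ge|x-w|/2$ when $X$ lies in the disk about $x$. So $\kappa:=\min\{\beta,\,\delta/(2\delta+a)\}$ works.
\end{proof}

\begin{lem}\label{l.two}
The law of a $\kappa$-spread variable is a mixture of laws that put mass $\alpha$ at a point $x$ and mass $1-\alpha$ at a point $y$, where $\alpha$ is a measurable function of $(x,y)$ and
\[
\kappa/2\le\alpha\le1-\kappa/2,\qquad|x-y|\ge(\kappa/2)\max\{|x|,|y|\}.
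\]
The case $x=y=0$ is allowed. Each of these laws is $(\kappa/8)$-spread.
\end{lem}

\begin{proof}
Let $\nu$ be the given law, and let $\Gamma$ be the symmetric set of pairs $(x,y)$ that satisfy the second displayed condition. If $|y-x|\ge\kappa|x|$, then $|y|\le2|x-y|/\kappa$, so $(x,y)\in\Gamma$. Hence $q(x):=\nu\{y:(x,y)\in\Gamma\}$ lies in $[\kappa,1]$. Define
\[
d\pi(x,y):=\frac12\Bigl(\frac1{q(x)}+\frac1{q(y)}\Bigr)\one_\Gamma(x,y)\,d\nu(x)\,d\nu(y),
\qquad\alpha:=\frac{q(y)}{q(x)+q(y)} .
\]
Then $\alpha$ lies in the required range. For every bounded measurable $\phi$,
\[
\int\bigl(\alpha\phi(x)+(1-\alpha)\phi(y)\bigr)\,d\pi
=\frac12\iint_\Gamma\Bigl(\frac{\phi(x)}{q(x)}+\frac{\phi(y)}{q(y)}\Bigr)d\nu(x)\,d\nu(y)=\int\phi\,d\nu .
\]
Thus $\pi$ is a probability measure and gives the desired mixture.

For the last statement, put $a:=\max\{|x|,|y|\}$. If $|w|\le2a$, then one of $x,y$ is at distance at least $\kappa a/4\ge\kappa|w|/8$ from $w$. If $|w|>2a$, then both are at distance at least $|w|/2$ from $w$.
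\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} E.~Abakumov, I.~Chalendar and A.~Poltoratski, \emph{Zero sets in spaces of analytic functions with $p$-summable Taylor coefficients}, arXiv:2611.02159 (2026).

\bibitem{AGKW} M.~Aizenman, F.~Germinet, A.~Klein and S.~Warzel, \emph{On Bernoulli decompositions for random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields \textbf{143} (2009), 219--238.

\bibitem{Ho} C.~Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. \textbf{41} (1974), 693--710.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets, \emph{Asymptotic distribution of complex zeros of random analytic functions}, Ann. Probab. \textbf{42} (2014), 1374--1395.

\bibitem{Ka} S.~Kawada, \emph{Universal radial laws for random polynomials: Erd\H{o}s Problem \#522 and non-universal fluctuations}, arXiv:2610.11324 (2026).

\bibitem{Ko} A.~Kononova, \emph{Random zero sets for Fock type spaces}, arXiv:2207.02723 (2022).

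\bibitem{LZ} R.~Lyons and A.~Zhai, \emph{Zero sets for spaces of analytic functions}, Ann. Inst. Fourier \textbf{68} (2018), 2311--2328.

\bibitem{NNS} F.~Nazarov, A.~Nishry and M.~Sodin, \emph{Log-integrability of Rademacher Fourier series, with applications to random analytic functions}, St. Petersburg Math. J. \textbf{25} (2014), 467--494; numbering as in arXiv:1301.0529.

\bibitem{NNS2} F.~Nazarov, A.~Nishry and M.~Sodin, \emph{Distribution of zeroes of Rademacher Taylor series}, arXiv:1507.02340 (2015).

\bibitem{Of} A.~C. Offord, \emph{The distribution of the values of an entire function whose coefficients are independent random variables (II)}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 527--542.

\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Sh} J.~H. Shapiro, \emph{Zeros of random functions in Bergman spaces}, Ann. Inst. Fourier \textbf{29} (1979), no.~4, 159--171.

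\bibitem{Zhu} H.~Zhu, \emph{Convergence for small-order derivatives of random polynomials with independent roots}, arXiv:2609.15984 (2026).

\end{thebibliography}

\end{document}
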